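# A short proof of the minimax rate for estimating $L_r$-norms in Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jiao and Mukherjee proved that, when $r\ge1$ is not an even integer, the $L_r$-norm of a signal in a Nikolskii–Besov ball of smoothness $s$ has minimax estimation rate $(n\log n)^{-s/(2s+1)}$, and that this rate is attainable without knowing $s$. We give a short proof of the whole theorem from one fixed probability density $k$ with compactly supported Fourier transform. The estimator is a signed average of plug-in estimators, and its bias is bounded by the triangle inequality. The lower bound uses the two explicit priors $k(x)(1\pm\cos 2x)$ and the law of large numbers. No approximation theory is needed.

## 1. The theorem and what is new

We observe
$$dY(x)=f(x)\,dx+\sigma n^{-1/2}\,dB(x),\qquad x\in[0,1],$$
where $B$ is a Brownian motion, $\sigma>0$ is known and $n\ge2$.

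Let $\Delta_t^\nu f(x)=\sum_{j=0}^\nu(-1)^{\nu-j}\binom\nu j f(x+jt)$, taken to be $0$ if $x+\nu t\notin[0,1]$. For $s>0$ and $\nu=\lfloor s\rfloor+1$, the ball $\mathcal B=\mathcal B^s_{p,\infty}(L)$ consists of the functions with
$$\|f\|_p+\sup_{t\ne0}|t|^{-s}\|\Delta_t^\nu f\|_p\le L .$$
The risk of an estimator $\hat\tau$ is
$$\mathcal R(\hat\tau)=\sup_{f\in\mathcal B}\big(\mathbb E_f(\hat\tau-\|f\|_r)^2\big)^{1/2}.$$

**Theorem** (Han, Jiao and Mukherjee [7, Corollary 3.1 and Theorems 3.2–3.5]). *Let $r\ge1$ be a real number that is not an even integer.*

**(a)** *For every integer $m\ge1$ there is an estimator $\hat\tau$, depending only on $r,m,\sigma,n$, such that for all $0<s<m$, $r\le p\le\infty$ and $L>0$,*
$$\mathcal R(\hat\tau)\le C(n\log n)^{-s/(2s+1)}.$$

**(b)** *For all $s>0$, $r\le p<\infty$ and $L>0$, every estimator satisfies*
$$\mathcal R(\hat\tau)\ge c\,(n\log n)^{-s/(2s+1)}.$$

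Throughout, $c$ and $C$ are positive constants that depend at most on $r,m,s,p,L,\sigma$.

**Previous work.** Lepski, Nemirovski and Spokoiny [9] studied Hölder balls. They found the rate for even $r$. They also proved the above upper bound for $r=1$ and known $s$ by trigonometric approximation, and a lower bound smaller by a power of $\log n$. Cai and Low [3] settled the $\ell_1$-norm of a normal mean vector by best polynomial approximation and moment matching.

The proof in [7] builds on these two papers, and it is the only proof of the full theorem that I know. Later work on sparse vectors [4] follows the same polynomial scheme. Fourier methods were used by Pensky [10] for odd absolute moments of a mixing density, and by Zhou and Li [14] for smooth functionals.

**What is new.** The contribution is the proof, which replaces each main step of [7].

| Step | Proof in [7] | Proof here |
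|---|---|---|
| Estimator | Sample splitting, two regimes, best polynomials, truncated Hermite expansions, Taylor corrections | One formula for all $r$ |
| Bias | Case analysis and approximation bounds | The triangle inequality |
| Adaptation | Lepski's rule, with moment and tail bounds in several cases | Successive projections onto intervals |
| Priors | Dependent on $n$; obtained by duality, reweighting and a rational approximation bound proved with Ditzian–Totik moduli | The fixed densities $k(x)(1\pm\cos2x)$ |

As a small by-product, the estimator needs no bound on $L$, whereas that of [7] does.

Several classical ideas are used: deconvolution kernels [11], alternatives that agree at low frequencies [2, 5], the Fourier formula for absolute moments [13], Steklov means, Lepski's method in interval form [6, 8], and two fuzzy hypotheses [12]. We prove what we need of each. Beyond basic analysis and probability, the proof quotes only Gaussian concentration. Write $[X]_q=(\mathbb E|X|^q)^{1/q}$.

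> **(G)** Let $R$ be the supremum of countably many jointly Gaussian variables, with arbitrary means and with variances at most $\ell^2$. If $R$ is integrable, then $\mathbb P(|R-\mathbb ER|>t)\le2e^{-t^2/(2\ell^2)}$ for all $t>0$. Hence $[R-\mathbb ER]_q\le C_q\ell$ for all $q\ge1$.

This is [1, Theorem 5.6] applied to finite maxima, which are $\ell$-Lipschitz functions of a standard Gaussian vector, followed by monotone convergence.

Sections 2–4 contain the complete proof. The appendix proves the rate for even $r$, which [7] quotes from [9].

## 2. One density

Write $\hat w(t)=\int e^{itx}w(x)\,dx$ and $w_T(x)=Tw(Tx)$. Let $\varphi$ be the standard normal density.

Fix an even, nonnegative $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\int\beta^2=1$, and put
$$k=\hat\beta^2/(2\pi),\qquad \psi(x)=2k(x)\cos 2x .$$
Then $k$ is an even Schwartz probability density, and $\hat k=\beta*\beta\ge0$ is supported in $[-1,1]$. Therefore $\hat\psi(t)=\hat k(t-2)+\hat k(t+2)\ge0$ is supported in $\{1\le|t|\le3\}$.

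**Lemma 1.** *Let $T\ge1$.*

1. *There is a real Schwartz function $D$ with $\varphi*D=k_T$ and $\int(1+|y|)^r|D(y)|\,dy\le Ce^{T^2}$.*
2. *$\int|\varphi*\psi_T|\le Ce^{-T^2/4}$.*
3. *If $r$ is not an even integer, then $\int|x|^r\psi(x)\,dx\ne0$.*

*Proof.* If $\hat w\in C_c^\infty$, Fourier inversion and integration by parts give
$$|y|^j|w(y)|\le\int|\hat w^{(j)}|,\qquad j=0,1,2,\dots\tag{1}$$

*Part 1.* Define $\hat D(t)=\hat k(t/T)e^{t^2/2}$. This function is real, even, smooth and supported in $[-T,T]$. By Leibniz's rule, $\int|\hat D^{(j)}|\le C_jT^{j+1}e^{T^2/2}$. Use (1) with $j=0$ and with an integer $j>r+1$.

*Part 2.* The transform of $\varphi*\psi_T$ is $\hat\psi(t/T)e^{-t^2/2}$, supported in $\{T\le|t|\le3T\}$. Its $j$th derivative thus has $L_1$-norm at most $C_jT^{j+1}e^{-T^2/2}$. Use (1) with $j=0$ and $j=2$.

*Part 3.* Choose the integer $l$ with $2l<r<2l+2$, and let $P$ be the Taylor polynomial of $\cos$ at $0$ of degree $2l$. Since $|\cos u-P(u)|\le C\min(u^{2l},u^{2l+2})$, the integral
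$$c_r=\int_0^\infty\frac{\cos u-P(u)}{u^{r+1}}\,du$$
converges absolutely. By scaling,
$$c_r|x|^r=\int_0^\infty\frac{\cos tx-P(tx)}{t^{r+1}}\,dt .$$
All moments of $\psi$ vanish, because $\hat\psi=0$ near $0$. Integrating against $\psi$ and using Fubini's theorem gives
$$c_r\int|x|^r\psi(x)\,dx=\int_0^\infty\frac{\hat\psi(t)}{t^{r+1}}\,dt>0.\qquad\square$$

## 3. The upper bound

### 3.1 A linear estimator of $f$

Let $0<h\le1/(2m)$. Put $h_x=h$ for $x\le\frac12$ and $h_x=-h$ for $x>\frac12$. Define
$$\tilde f(x)=\sum_{j=1}^m(-1)^{j+1}\binom mj\frac{Y(x+jh_x)-Y(x)}{jh_x}=f_h(x)+\zeta(x),\qquad f_h=\mathbb E\tilde f .$$
Then $f(x)-f_h(x)=(-1)^m\int_0^1\Delta^m_{th_x}f(x)\,dt$.

If $f\in\mathcal B$, $s<m$ and $p\ge r$, then $\|\Delta_t^mf\|_r\le2^{m-\nu}\|\Delta^\nu_tf\|_p\le2^{m-1}L|t|^s$. Minkowski's inequality on each half of $[0,1]$ gives
$$\|f-f_h\|_r\le2^mLh^s.\tag{2}$$

By Brownian scaling, each $\zeta(x)$ is $N(0,\lambda^2)$ with $\lambda=\gamma_m\sigma/\sqrt{nh}$, where $\gamma_m>0$ depends only on $m$. Moreover, $\zeta(x)$ and $\zeta(x')$ are independent when $|x-x'|>2mh$. To exploit this independence we use
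$$\iint_{|x-x'|\le2mh}|v(x)v(x')|\,dx'\,dx\le(4mh)^\alpha\,\|v\|^2_{1/(1-\alpha)},\qquad 0\le\alpha\le1,\tag{3}$$
which is Hölder's inequality applied first in $x'$ and then in $x$.

### 3.2 Estimating the norm

Define
$$T=\Big(1+\frac{\log(1/h)}{8r}\Big)^{1/2},\qquad \delta_h=\frac\lambda T\Big(\int|y|^rk(y)\,dy\Big)^{1/r}.$$
With $D$ from Lemma 1, the estimator is
$$S_h=\max(F,0)^{1/r},\qquad F=\int_{\mathbb R}\|\tilde f+\lambda y\|_r^r\;D(y)\,dy .$$
In expectation, averaging against $D$ replaces Gaussian noise of size $\lambda$ by noise of size $\lambda/T$. This is the source of the logarithmic gain.

**Lemma 2.** *For every $f\in L_r[0,1]$,*
$$\mathbb E\Big(\big|S_h-\|f_h\|_r\big|-2\delta_h\Big)_+^2\le Ch/n .$$

*Proof.* Write $\delta=\delta_h$ and $q=8r$.

*The mean.* By Fubini's theorem and $\varphi*D=k_T$,
$$\mathbb EF=\int_0^1\!\!\int_{\mathbb R}|f_h(x)+\lambda y/T|^r\,k(y)\,dy\,dx=a^r,$$
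where $a$ is the norm of $f_h(x)+\lambda y/T$ in $L_r(dx\otimes k(y)dy)$. In this space $\lambda y/T$ has norm $\delta$. Since $k$ is even, $f_h(x)-\lambda y/T$ also has norm $a$. The triangle inequality therefore gives both
$$\big|a-\|f_h\|_r\big|\le\delta\qquad\text{and}\qquad\delta\le a.\tag{4}$$
In particular, $\|f_h\|_r\le2a$ and $\lambda\le CTa$.

*The fluctuation.* Fix $y$, and let $R=\|\tilde f+\lambda y\|_r$ and $M=\mathbb ER$. By duality, $R$ is the supremum of the Gaussian variables $\int_0^1v\,(\tilde f+\lambda y)$ over a countable set of $v$ with $\|v\|_{r/(r-1)}\le1$. By (3) with $\alpha=1/r$, their variances are at most $\ell^2$, where
$$\ell=\lambda(4mh)^{1/(2r)}.$$
Since $\mathbb E\|\zeta\|_r\le(\mathbb E\|\zeta\|_r^r)^{1/r}\le C\lambda$, we have $M+\ell\le CTa(1+|y|)$. The inequality $|R^r-M^r|\le r|R-M|(M+|R-M|)^{r-1}$ and (G) now give
$$[R^r-\mathbb ER^r]_q\le2[R^r-M^r]_q\le C\ell(M+\ell)^{r-1}\le C\delta\,h^{1/(2r)}\,T^ra^{r-1}(1+|y|)^{r-1}.$$
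Integrate against $|D(y)|$, using Minkowski's inequality and Lemma 1(1). Since $T^re^{T^2}\le Ce^{2T^2}\le Ch^{-1/(4r)}$, we obtain
$$[F-a^r]_q\le C\delta\,h^{1/(4r)}a^{r-1}.$$

*The root.* We have $a^{r-1}|S_h-a|\le|S_h^r-a^r|\le|F-a^r|$, so $[S_h-a]_q\le C\delta h^{1/(4r)}$. By (4), the expectation in the lemma is at most
$$\mathbb E(|S_h-a|-\delta)_+^2\le\delta^{2-q}\,\mathbb E|S_h-a|^q\le C\delta^2h^2\le Ch/n.\qquad\square$$

### 3.3 Proof of (a)

For $1\le j\le J=\lceil\log_2n\rceil$, put $h_j=2^{-j}/m$ and
$$I_j=[S_{h_j}-3\delta_{h_j},\ S_{h_j}+3\delta_{h_j}].$$
Start from $t_0=0$, let $t_j$ be the point of $I_j$ nearest to $t_{j-1}$, and set $\hat\tau=t_J$.

Let $\tau=\|f\|_r$ and $d_j=\operatorname{dist}(\tau,I_j)$. The point $t_j$ lies between $t_{j-1}$ and the point of $I_j$ nearest to $\tau$. Hence $|t_j-\tau|\le\max(|t_{j-1}-\tau|,d_j)$. Also $|t_i-\tau|\le6\delta_{h_i}+d_i$, because $t_i\in I_i$. So for every $1\le i\le J$,
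$$|\hat\tau-\tau|\le6\delta_{h_i}+\max_{j\ge i}d_j.\tag{5}$$

Let $f\in\mathcal B$. The condition $2^mLh^s\le\delta_h$ has the form
$$h^{2s+1}\Big(1+\frac{\log(1/h)}{8r}\Big)\le \frac cn,$$
and its left side increases with $h$. For large $n$ it therefore holds at $h_j$ exactly when $j\ge i$, for an index $i\le J$ with
$$h_i\asymp(n\log n)^{-1/(2s+1)},\qquad\delta_{h_i}\asymp(n\log n)^{-s/(2s+1)}.$$
For $j\ge i$, (2) gives $d_j\le\big(|S_{h_j}-\|f_{h_j}\|_r|-2\delta_{h_j}\big)_+$. By Lemma 2,
$$\mathbb E\max_{j\ge i}d_j^2\le\sum_jCh_j/n\le C/n .$$
Together with (5), this proves (a) for large $n$. For each of the finitely many remaining $n$, the risk is finite by (2), Lemma 2 and (5) with $i=J$, so it suffices to enlarge $C$. $\square$

## 4. The lower bound

We use the standard reduction to testing. Since the priors do not depend on $n$, the law of large numbers controls both the Besov constraint and the value of the functional.

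**Lemma 3.** *Let $1\le r\le p\le\infty$. Let $\pi_\pm$ be two probability laws on $\mathbb R$ with finite $p$th moments (bounded support if $p=\infty$) and different $r$th absolute moments. There are $b,c,N_0>0$, independent of $n$, with the following property. For an integer $N\ge N_0$, put*
$$T=\frac{\sigma N^{s+1/2}}{b\sqrt n},\qquad w_\pm(y)=\int\varphi(y-u/T)\,\pi_\pm(du).$$
*If the total variation distance $\mathrm{TV}(w_+^{\otimes N},w_-^{\otimes N})$ is at most $\frac12$, then every estimator has $\mathcal R(\hat\tau)\ge cN^{-s}$.*

*Proof.* Fix $g\in C_c^\infty(0,1)$ with $\|g\|_2=1$, and let $g_i(x)=g(Nx-i+1)$. For $u\in\mathbb R^N$, put
$$f_u=bN^{-s}\sum_{i=1}^Nu_ig_i,\qquad|u|_p=\Big(\frac1N\sum_i|u_i|^p\Big)^{1/p},$$
with $|u|_\infty=\max_i|u_i|$. The $g_i$ have disjoint supports, so $\|f_u\|_r=bN^{-s}\|g\|_r|u|_r$ and
$$\|\Delta_t^\nu f_u\|_p\le\min\big(2^\nu\|f_u\|_p,\ |t|^\nu\|f_u^{(\nu)}\|_p\big)\le Cb|u|_pN^{-s}\min(1,|Nt|^\nu)\le Cb|u|_p|t|^s .$$
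Fix $K$ larger than the $L_p$-norms of random variables with laws $\pi_+$ and $\pi_-$. Then fix $b$ so small that $|u|_p\le K$ implies $f_u\in\mathcal B$.

Under $\mathbb P_\pm$, draw the $u_i$ independently from $\pi_\pm$ and observe $Y$ with signal $f_u$. Let
$$\mu_\pm=\Big(\int|x|^r\pi_\pm(dx)\Big)^{1/r},\qquad \eta=|\mu_+-\mu_-|/4>0.$$
By the law of large numbers, there is $N_0$ such that for $N\ge N_0$,
$$\mathbb P_\pm\big(f_u\in\mathcal B,\ \big||u|_r-\mu_\pm\big|\le\eta\big)\ge\tfrac78.\tag{6}$$

Given $u$, the variables $X_i=\sigma^{-1}\sqrt{nN}\int g_i\,dY$ are independent $N(u_i/T,1)$. The likelihood ratio of $Y$ against pure noise is $\exp\sum_i\big(u_iX_i/T-u_i^2/(2T^2)\big)$, which depends on $Y$ only through $X$. So the two laws of $Y$ are at total variation distance $\mathrm{TV}(w_+^{\otimes N},w_-^{\otimes N})\le\frac12$.

Let $W=\hat\tau/(bN^{-s}\|g\|_r)$. The two events $\{|W-\mu_\pm|<2\eta\}$ are disjoint. Hence, for at least one sign, $\mathbb P_\pm(|W-\mu_\pm|\ge2\eta)\ge\frac14$. For this sign, (6) shows that with probability at least $\frac18$,
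$$f_u\in\mathcal B\qquad\text{and}\qquad\big|\hat\tau-\|f_u\|_r\big|\ge\eta b\|g\|_rN^{-s}.$$
Thus $\mathcal R(\hat\tau)\ge\eta b\|g\|_rN^{-s}/\sqrt8$. $\square$

**Proof of (b).** Take
$$\pi_\pm(dx)=k(x)(1\pm\cos2x)\,dx.$$
These are probability laws because $\hat k(2)=0$, and all their moments are finite. Their densities differ by $\psi$, so their $r$th absolute moments differ by Lemma 1(3).

Apply Lemma 3 with $N=\lceil A(n\log n)^{1/(2s+1)}\rceil$, where $A\ge1$ is a large constant. Then $A\le N\le2An^2$ and $T^2\ge(\sigma/b)^2A\log n$. In particular, $N\ge N_0$ and $T\ge1$ once $A$ is large. By Lemma 1(2),
$$\mathrm{TV}(w_+^{\otimes N},w_-^{\otimes N})\le\frac N2\int|\varphi*\psi_T|\le CNe^{-T^2/4}\le CA\,n^{2-cA},$$
with $c$ and $C$ independent of $A$. For large $A$, this is at most $\frac12$ for all $n\ge2$. Lemma 3 then gives $\mathcal R(\hat\tau)\ge cN^{-s}$, and $N^{-s}\asymp(n\log n)^{-s/(2s+1)}$. $\square$

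## Appendix: even $r$

The following result is due to [9]; see also [7, Section 3.2]. We include a proof so that the minimax rate is established here for every $r\ge1$.

**Proposition.** *If $r$ is an even integer and $r\le p\le\infty$, then $\inf_{\hat\tau}\mathcal R(\hat\tau)\asymp n^{-s/(2s+1-1/r)}$.*

*Upper bound.* Use Section 3.1 with $m>s$. Let $H_j$ be the Hermite polynomials, so that $\mathbb EH_j(\xi)=0$ and $\mathbb EH_j(\xi)^2=j!$ for $j\ge1$ and $\xi\sim N(0,1)$. Put $S=\max(F,0)^{1/r}$, where now
$$F=\int_0^1\lambda^rH_r(\tilde f/\lambda)=\sum_{j=0}^r\binom rj\lambda^j\int_0^1f_h^{\,r-j}H_j(\zeta/\lambda).$$
Let $a=\|f_h\|_r$ and $\ell=\lambda(4mh)^{1/(2r)}$. The term $j=0$ equals $a^r$. Each other term is centred and, by (3) with $\alpha=j/r$, has standard deviation at most $C\ell^ja^{r-j}$. Thus $[F-a^r]_2\le C\ell\max(a,\ell)^{r-1}$.

If $|S-a|>\ell$, then $\max(S,a)\ge\max(a,\ell)$, and so $|S-a|\le|F-a^r|/\max(a,\ell)^{r-1}$. Hence $[S-a]_2\le C\ell$, and (2) gives $\mathcal R(S)\le C(h^s+\ell)$. Take $h=n^{-1/(2s+1-1/r)}/(2m)$.

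*Lower bound.* In Lemma 3, let $\pi_+$ and $\pi_-$ be the Binomial$(r,\frac12)$ law conditioned to be even and odd, respectively. Integration against $\pi_+-\pi_-$ is $2^{1-r}$ times an $r$th difference. So the $r$th moments differ, and for $T\ge1$,
$$|w_+(y)-w_-(y)|\le T^{-r}\sup_{|z-y|\le r}|\varphi^{(r)}(z)|\le CT^{-r}e^{C|y|}\varphi(y).$$
Also $w_-(y)\ge ce^{-r|y|}\varphi(y)$. Hence $\mathrm{KL}(w_+,w_-)\le\chi^2(w_+,w_-)\le CT^{-2r}$, and Pinsker's inequality gives
$$\mathrm{TV}(w_+^{\otimes N},w_-^{\otimes N})^2\le CNT^{-2r}.$$
For $N=\lceil An^{1/(2s+1-1/r)}\rceil$ with $A$ large, we have $N\ge N_0$ and $T\ge1$, and the right side is at most $\frac14$. Lemma 3 completes the proof. $\square$
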